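# Entanglement velocity of random unitary circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a chain of spins of dimension $d$ evolving under a brickwork circuit of independent random gates. The mean purity of a half-chain is explicit, and it gives a lower bound $v_P$ on the growth rate of the second Rényi entropy. We prove that this bound is never attained, for any $d\ge2$, with Haar or Clifford gates. For the operator entanglement, the typical and averaged rates differ exactly inside the butterfly cone. For Haar gates and large fixed $d$, we show that the long-time growth rate exceeds $v_P$ by $(1+o(1))/(384\,d^8)$, as predicted by Zhou and Nahum using the replica trick. We treat the purity as a microscopic Hopf–Cole transform and control its noise through a duality with four replicas.

## 1. Introduction

### 1.1. Random unitary circuits

A random unitary circuit is a minimal model of chaotic quantum dynamics. Independent random unitary matrices act on pairs of neighbouring spins, and the two halves of the chain become entangled at a linear rate, called the entanglement velocity. Nahum, Ruhman, Vijay and Haah [NRVH] argued that the entropy grows like an interface in the Kardar–Parisi–Zhang (KPZ) class. Its leading order is described by a direction-dependent line tension [JHN].

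One quantity is known exactly. Let $S_t$ be the second Rényi entropy of a half-chain after $t$ layers, starting from a product state. Then [NVH, KRPS]
$$\mathbb E\,e^{-S_t}=e^{-v_Pt},\qquad v_P=\log\frac{d^2+1}{2d}.$$
By Markov's inequality, the entropy grows at least at speed $v_P$. The question is whether this is the speed in a typical circuit. Zhou and Nahum [ZN] predicted that it is not. Combining the replica trick with an expansion at large $d$, they obtained the velocity
$$v_P+\frac1{384\,d^8}+\cdots.\tag{1.1}$$
To our knowledge, neither (1.1) nor the strict inequality has been proved.

### 1.2. Hopf–Cole transform and Markov duality

The exponential of the height function of the asymmetric exclusion process solves a discrete heat equation with martingale noise [G, BG]. This is the one-particle case of a Markov duality. In their work on the facilitated exclusion process, Barraquand, Blondel and Simon [BBS] meet a situation where the martingale decomposition does not yield the moment bounds they need. They obtain these bounds from the duality with several particles.

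We apply this idea to circuits. The purity $e^{-S_t}$ solves a discrete heat equation, and the dual particle is a domain wall between two permutations. The variance of the noise is not a function of the purities, and an estimate based on one layer is too large by a factor $d^2$. The duality with four replicas, run over a bounded number of layers, gives the correct order and constant, uniformly in the quantum state.

### 1.3. Main results

Theorem 3.2 shows that the entropy grows strictly faster than $v_Pt$ for every $d\ge2$, qubits included. The same follows for the von Neumann entropy, which is larger. The theorem also determines the directions in which the averaged line tension is wrong: they are exactly those inside the butterfly cone.

Theorem 3.4 proves (1.1) and gives the correction at every entropy gradient. Time tends to infinity first, with $d$ fixed.

Our bounds hold for all limit points of $S_t/t$. We do not prove that this sequence converges, and we do not study its fluctuations.

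### 1.4. Comparison with previous literature

For directed polymers in an independent environment in dimension $1+1$, the strict inequality between quenched and annealed free energies is due to Comets and Vargas [CV]. Lacoin [L] gave a proof by fractional moments and a change of measure, and we follow that scheme. Nakashima [N] found the constant in the gap at weak disorder.

These results do not apply to circuits. The noise depends on the whole quantum state, it can vanish, and there is no decomposition into independent paths. We use two substitutes. The first is a change of measure that gives a negative weight to the identity gate and keeps the equation for the mean purity closed. The second is a Lindeberg replacement (see [C]) against Seppäläinen's log-gamma polymer [S], with errors that are relative and therefore do not accumulate in time.

The permutation calculus comes from [NVH, ZN]. The leading four-replica term in Section 5 is the one identified in [ZN], and our contribution there is the uniform control of the remainder.

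### 1.5. Outline of the paper

Section 2 defines the model and the duality. Section 3 introduces the Hopf–Cole transform and states the results. Theorem 3.2 is proved in Section 4. Section 5 contains the estimates on the noise, which are used in Section 6 to prove Theorem 3.4. Appendix A computes the four-replica weights.

## 2. Microscopic model and duality

Each site of $\mathbb Z$ carries a copy of $\mathbb C^d$, called a qudit. The *cut* $x$ lies between sites $x$ and $x+1$. We write $x\equiv t$ when $x$ and $t$ have the same parity. Layer $t\ge1$ applies a gate $U_{t,x}$ to the sites $x,x+1$ for each $x\equiv t$. The first $t$ layers generate the $\sigma$-field $\mathcal F_t$.

The gates are independent and Haar distributed on a closed subgroup $\mathbb G\subset U(d^2)$. We assume that $\mathbb G$ is a *2-design*: $U^{\otimes2}\otimes\bar U^{\otimes2}$ has the same mean on $\mathbb G$ as on $U(d^2)$. Examples are $U(d^2)$ itself and, for prime $d$, the Clifford group [GAE].

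We allow *spectator* qudits, on which no gate acts. Each is declared to lie to the left of all cuts or to the right of all cuts. An *initial state* is a tensor product of pure states on finite blocks of qudits, such that each cut splits finitely many blocks. Product states are one example. Another is the *operator state*, in which each site $x$ is maximally entangled with its own spectator, placed on the left if $x\le0$ and on the right otherwise.

A *region* $A$ consists of the left spectators and a set of sites that differs from $(-\infty,0]$ by a finite set. Its *walls* are the cuts separating a site in $A$ from a site outside $A$. If $\rho_{t,A}$ is the reduced state after $t$ layers, the purity is $\Pi_t(A)=\operatorname{Tr}\rho_{t,A}^2$. We write $\Pi_t(x)$ when the only wall is $x$, and set
$$S_t(x)=-\log\Pi_t(x).$$
Gates outside the backward light cone of the walls cancel, so these quantities may be computed in any sufficiently large finite system.

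For the operator state, $S_t$ is the operator entanglement of the circuit, and
$$\Pi_t(x)=d^{-|x|}\qquad\text{for }|x|\ge t.\tag{2.1}$$
Indeed, the relevant gates can then be transferred to spectators on one side.

**Lemma 2.1.** *In a pure state, adding a qudit to a subsystem or removing one changes its purity by a factor between $1/d$ and $d$.*

*Proof.* Cauchy–Schwarz gives $\|\operatorname{Tr}_{\mathbb C^d}\rho\|_{\rm HS}^2\le d\|\rho\|_{\rm HS}^2$. For the other bound, apply this to the complementary subsystem, which has the same purity. ∎

Let $k\in\{2,4\}$. When $k=4$ we always assume that $\mathbb G=U(d^2)$ and that $d$ is large. For $\sigma\in\mathfrak S_k$, let $R_\sigma$ permute the factors of $(\mathbb C^d)^{\otimes k}$. Let $\ell(\sigma,\tau)$ be the least number of transpositions with product $\sigma^{-1}\tau$.

By Schur–Weyl duality,
$$\mathbb E\big[(U^*)^{\otimes k}(R_\sigma\otimes R_\tau)U^{\otimes k}\big]=\sum_\pi w(\sigma,\tau;\pi)\,R_\pi\otimes R_\pi .$$
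Taking traces against $(R_\rho\otimes R_\rho)^{-1}$ shows that the weights are determined by
$$\sum_\pi d^{-2\ell(\rho,\pi)}\,w(\sigma,\tau;\pi)=d^{-\ell(\rho,\sigma)-\ell(\rho,\tau)},\qquad\rho\in\mathfrak S_k.\tag{2.2}$$
In particular $w(\sigma,\sigma;\pi)=\mathbf 1_{\pi=\sigma}$. For $k=2$ and $\sigma\ne\tau$, both weights equal
$$a=\frac d{d^2+1},\qquad\text{and}\qquad 2a=e^{-v_P}=\frac1{\cosh(\log d)}.$$

A *configuration* $\boldsymbol\sigma$ assigns a permutation to each qudit. On the right spectators and far to the right, it is the identity $e$. On the left spectators and far to the left, it is $(12)$ if $k=2$ and $\alpha=(12)(34)$ if $k=4$. Its walls are the cuts where it changes value.

Let $I_t(\boldsymbol\sigma)$ be the expectation of $\bigotimes R_{\sigma_x}$ in $k$ copies of the state at time $t$. For $k=2$ this is the purity of the region where $\boldsymbol\sigma=(12)$. Averaging over one layer gives the duality
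$$\mathbb E[I_t(\boldsymbol\sigma)\mid\mathcal F_{t-1}]=\sum_{\boldsymbol\sigma'}\Big(\prod_{x\equiv t}w(\sigma_x,\sigma_{x+1};\sigma'_x)\Big)I_{t-1}(\boldsymbol\sigma'),\tag{2.3}$$
where $\sigma'_x=\sigma'_{x+1}$ for all $x\equiv t$. If all walls of $\boldsymbol\sigma$ are at cuts $x\equiv t$, each wall of $\boldsymbol\sigma'$ is adjacent to one of them.

## 3. Main results and strategy of the proof

### 3.1. Hopf–Cole transform

Set $Z_t(A)=e^{v_Pt}\Pi_t(A)$ and, for $x\equiv t$,
$$Z_t(x)=e^{-S_t(x)+v_Pt}.$$
Sums over $x$ at time $t$ always run over $x\equiv t$. Let $Pf(x)=\frac12(f(x-1)+f(x+1))$.

**Lemma 3.1.** *We have*
$$Z_t(x)=(1+\xi_t(x))\,PZ_{t-1}(x),\tag{3.1}$$
*where, given $\mathcal F_{t-1}$, the variables $\xi_t(x)$ are independent and centred, and $-\frac12\le\xi_t(x)\le d^2$.*

*Proof.* They are centred by (2.3) with $k=2$. They are independent because $U_{t,x}$ is the only gate of layer $t$ that affects $\Pi_t(x)$. Since $\Pi_t(x\pm1)=\Pi_{t-1}(x\pm1)$, Lemma 2.1 gives $(2ad)^{-1}\le1+\xi_t(x)\le d/(2a)$. ∎

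Thus $\mathbb EZ_t=P^tZ_0$. For the operator state, Cramér's theorem gives the averaged line tension
$$\bar{\mathcal E}(v):=-\lim_{t\to\infty}\frac1t\log\mathbb E\,\Pi_t(\lfloor vt\rfloor)=\begin{cases}v_P+\lambda v-\log\cosh\lambda,&|v|<v_B,\\ |v|\log d,&|v|\ge v_B.\end{cases}$$
Here $\tanh\lambda=v$, and $v_B=(d^2-1)/(d^2+1)$ is the butterfly velocity.

### 3.2. Main theorems

**Theorem 3.2.** *Let $d\ge2$, and let $\mathbb G$ be any closed subgroup that is a 2-design.*

*(i) For each $|\lambda|<\log d$ there is $c>0$ with the following property. If $\inf_x(S_0(x)-\lambda x)>-\infty$, then almost surely, for all $v\in\mathbb R$,*
$$\liminf_{t\to\infty}\frac{S_t(\lfloor vt\rfloor)}t\ge v_P+\lambda v-\log\cosh\lambda+c.$$
*In particular, for every initial state, $\liminf S_t(0)/t>v_P$ almost surely.*

*(ii) For the operator state and each $v$, almost surely,*
$$\liminf_{t\to\infty}\frac{S_t(\lfloor vt\rfloor)}t>\bar{\mathcal E}(v)\ \text{ if }|v|<v_B,\qquad\lim_{t\to\infty}\frac{S_t(\lfloor vt\rfloor)}t=\bar{\mathcal E}(v)\ \text{ if }|v|\ge v_B.$$

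As for polymers [CSY], the gap forces localization.

**Corollary 3.3.** *For the operator state and every $d\ge2$, almost surely,*
$$\liminf_{t\to\infty}\frac1t\sum_{s=1}^t\frac{\max_{x\equiv s}\Pi_s(x)}{\sum_{x\equiv s}\Pi_s(x)}>0.$$

By contrast, the ratio formed with the averaged purities is of order $s^{-1/2}$.

**Theorem 3.4.** *Let $\mathbb G=U(d^2)$, $\eta>0$ and $\lambda\in\mathbb R$. For all $d\ge d_0(\eta,\lambda)$, the following statements hold almost surely.*

*(i) For any given initial state, all limit points of $S_t(0)/t$ belong to*
$$v_P+\frac{[1-\eta,\,1+\eta]}{384\,d^8}.$$

*(ii) For the operator state, all limit points of $t^{-1}\min_x(S_t(x)-\lambda x)$ belong to*
$$v_P-\log\cosh\lambda+\frac{[1-\eta,\,1+\eta]}{384\,d^8\cosh^6\lambda}.$$

The quantity in (ii) is the Legendre transform of the line tension. In [JHN] it is the rate of entropy production at gradient $\lambda$.

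By Lemma 2.1, changing $x$ or $t$ by one changes $S_t(x)$ by at most $2\log d$. We may therefore choose parities freely in the proofs.

### 3.3. Strategy of the proof

1. An identity gate leaves the purity unchanged, whereas a random gate lowers it on average. A small bias away from the identity therefore makes $Z$ decay. Combined with a fractional moment, this proves Theorem 3.2.
2. The four-replica duality shows that, on a flat profile, $\xi$ has variance close to
$$\gamma=\frac1{8d^4}.$$
This holds after conditioning on the state a fixed number of layers earlier.
3. We replace the layers of $\xi$, one at a time, by log-gamma weights of slightly larger or smaller variance. The expected change at each step has a definite sign. The log-gamma free energy is explicit and close to $-\gamma^2/6=-1/(384d^8)$.

## 4. Arbitrary local dimension: proof of Theorem 3.2

Fix $|\lambda|<\log d$, let $v=\tanh\lambda$, and assume that $Z_0(x)\le Ce^{-\lambda x}$. Define
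$$Y_t(x)=\frac{e^{\lambda x}Z_t(x)}{(\cosh\lambda)^t},\qquad Qf(x)=\frac{e^\lambda f(x-1)+e^{-\lambda}f(x+1)}{2\cosh\lambda}.\tag{4.1}$$
Then $\mathbb E[Y_t\mid\mathcal F_{t-1}]=QY_{t-1}$, and $Q$ transports mass by a walk with steps $\pm1$ of mean $v$. The assumption on $\lambda$ is equivalent to
$$b:=(2a\cosh\lambda)^{-2}>1.$$

### 4.1. A change of measure

Consider the real functions on $\mathbb G$ that are linear combinations of entries of $U^{\otimes2}\otimes\bar U^{\otimes2}$. They form a finite-dimensional subspace of $L^2(\mathbb G)$, made of continuous functions and containing the constants. Hence there is a bounded function $\phi$ such that
$$\int f\phi\,dU=f(\mathrm{Id})-\int f\,dU$$
for all $f$ in this subspace. In particular $\int\phi\,dU=0$, so $1-\delta\phi$ is a probability density for small $\delta>0$.

Given $\mathcal F_{t-1}$, the variable $Y_t(x)$ is such a function of $U_{t,x}$. Its value at the identity is $bY_{t-2}(x)$, because layer $t-1$ does not affect the cut $x$. If $U_{t,x}$ has density $1-\delta\phi$, the conditional mean of $Y_t(x)$ therefore becomes
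$$(1+\delta)\,QY_{t-1}(x)-\delta b\,Y_{t-2}(x).\tag{4.2}$$

### 4.2. Fractional moment estimate

For an integer $T$ and $y\in\mathbb R$, put $\kappa=T^{-1/2}$ and $\chi_t(x)=e^{-\kappa|x-vt-y|}$. The inequality $|z+h|\ge|z|+\operatorname{sgn}(z)h$ and Hoeffding's lemma give, for $f\ge0$,
$$\sum_x\chi_t\,Qf\le e^{1/(2T)}\sum_x\chi_{t-1}f.\tag{4.3}$$
The same bound holds with $\chi^{1/2}$ in place of $\chi$.

**Lemma 4.1.** *For each $\varepsilon>0$ there is $T$ such that, for all $y$ and $t_0$,*
$$\mathbb E\Big[\Big(\sum_x\chi_{t_0+T}Y_{t_0+T}\Big)^{1/2}\Bigm|\mathcal F_{t_0}\Big]\le\varepsilon\Big(\sum_x\chi_{t_0}^{1/2}Y_{t_0}\Big)^{1/2}.$$

*Proof.* We condition on $\mathcal F_{t_0}$ and write $t_0=0$. Choose $h>1/(b-1)$ and $L>0$, and let $\delta=h/T$. Give the density $1-\delta\phi$ to every gate in the box
$$2\le t\le T,\qquad|x-vt-y|\le L\sqrt T.$$
Let $u_t\ge0$ be the mean of $Y_t$ under the new law, and set
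$$m_t=\sum_x\chi_tu_t,\qquad m_t'=\sum_x\chi_t^{1/2}u_t,\qquad\theta=(1+\delta)e^{1/(2T)}.$$
By (4.2) and (4.3), $m_t\le\theta m_{t-1}$ and $m'_t\le\theta m'_{t-1}$. In particular $m'_t\le e^{h+1}m'_0$ for $t\le T$.

We now keep the negative term in (4.2). We have $\chi_t\ge e^{-2\kappa}\chi_{t-2}$ everywhere, and $\chi_t\le e^{\kappa-L/2}\chi_{t-2}^{1/2}$ outside the box. For $2\le t\le T$ this gives
$$m_t\le\theta m_{t-1}-\delta be^{-2\kappa}m_{t-2}+\delta b\,e^{h+2-L/2}m_0'.$$
Since $m_{t-2}\ge m_{t-1}/\theta$, the first two terms are at most
$$\Big(1+\frac{\frac12-(b-1)h+o(1)}T\Big)m_{t-1}\qquad(T\to\infty).$$
For large $T$ this coefficient lies in $[0,1]$. Iterating, we obtain
$$m_T\le\Big(e^{1/2-(b-1)h}+hb\,e^{h+2-L/2}+o(1)\Big)m'_0.$$
We choose $h$, then $L$, then $T$, so that $m_T\le\frac12\varepsilon^2m'_0$.

Let $\mathcal L$ be the density of the new law. The box contains $O(LT^{3/2})$ gates, and $\int(1-\delta\phi)^{-1}dU=1+O(T^{-2})$. Hence $\mathbb E[1/\mathcal L]\le2$ for large $T$. It remains to apply
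$$\mathbb E[X^{1/2}]\le\mathbb E[X\mathcal L]^{1/2}\,\mathbb E[1/\mathcal L]^{1/2}$$
with $X=\sum_x\chi_TY_T$. ∎

### 4.3. Conclusion

Write $X_t(y)=\sum_x\chi_tY_t$, so that $\sup_yX_0(y)<\infty$. For real $z$,
$$e^{-|z|/2}\le e\sum_{j\in\mathbb Z}e^{-|j|/2}e^{-|z-j|}.$$
Lemma 4.1 and subadditivity of the square root give
$$\mathbb EX_{t+T}(y)^{1/2}\le\varepsilon\sqrt e\sum_je^{-|j|/4}\,\mathbb EX_t(y+j\sqrt T)^{1/2}.$$
For small $\varepsilon$, the quantity $\sup_y\mathbb EX_t(y)^{1/2}$ is thus halved every $T$ steps. Intermediate times are covered by (4.3) and Jensen's inequality. Since $Y_t(x)\le X_t(x-vt)$, we conclude that
$$\sup_x\mathbb E\,Y_t(x)^{1/2}\le Ce^{-ct}.\tag{4.4}$$

By Markov's inequality and Borel–Cantelli, $\max_{|x|\le t^2}Y_t(x)\le e^{-ct}$ for all large $t$, almost surely. This proves (i). Taking $\tanh\lambda=v$ gives the first half of (ii).

Now let $v>v_B$ and consider the operator state. We first note that $d^x\Pi_t(x)\le1$. Indeed, in a finite system with $n$ left spectators, the $n+x$ sites to the left of the cut are maximally mixed. Adding the spectators multiplies their purity by at most $d^n$.

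Next, use (4.1) with $\lambda=\log d$. It gives $\mathbb E[d^x\Pi_t(x)]=Q^tg(x)$, where $g(y)=d^{y-|y|}$. The walk has drift $v_B$, and $g=1$ on $[0,\infty)$. So for $x/t\to v$, this mean is at least $1-e^{-c't}$ for large $t$. Borel–Cantelli now yields $d^x\Pi_t(x)\to1$ almost surely.

The case $v<-v_B$ is symmetric, and $|v|=v_B$ follows because $S_t$ is Lipschitz in $x$. This completes the proof of Theorem 3.2. ∎

*Proof of Corollary 3.3.* Let $m_t=\sum_xZ_t(x)$. By (2.1) and (4.4) with $\lambda=0$, the sequence $m_t$ decays exponentially, almost surely. By Lemma 3.1, the variables $z_s=m_s/m_{s-1}-1\ge-\frac12$ are bounded martingale differences, and
$$\mathbb E[z_s^2\mid\mathcal F_{s-1}]\le d^4\max_xZ_{s-1}(x)/m_{s-1}.$$
Using $\log(1+z)\ge z-z^2$ and the martingale law of large numbers, we get $\log m_t\ge-\sum_{s\le t}\mathbb E[z_s^2\mid\mathcal F_{s-1}]-o(t)$. The claim follows. ∎

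## 5. Intermediate technical results

From now on $\mathbb G=U(d^2)$ and $d$ is large. Fix an integer $R\ge6$. For $t\ge R$ and $x\equiv t$, define
$$u(x)=P^RZ_{t-R}(x),\qquad r(x)=\frac{P^{R-2}Z_{t-R}(x)}{u(x)}\le2.$$
We write $\hat{\mathbb E}$ and $\|\cdot\|_p$ for the expectation and norms conditional on $\mathcal F_{t-R}$. In this section, constants depend only on $R$ and $p$.

**Proposition 5.1.** *For every initial state and every $p\ge1$:*

*(i) $PZ_{t-1}(x)/u(x)\ge2^{-R}$ and $\|PZ_{t-1}(x)/u(x)-1\|_p\le C/d$;*

*(ii) $\|\xi_t(x)\|_p\le Cd^{-2}$;*

*(iii) $\hat{\mathbb E}\,\xi_t(x)^2=\gamma\big(r(x)^2+O(1/d)\big)$.*

### 5.1. Two useful lemmas

**Lemma 5.2.** *Let $f$ be a polynomial of degree at most $k$ in the entries, and their conjugates, of finitely many independent Haar matrices in $U(n)$. Then $\|f\|_{L^p}\le C(k,p)\|f\|_{L^1}$, uniformly in $n$.*

*Proof.* For the Hilbert–Schmidt metric, $U(n)$ satisfies a logarithmic Sobolev inequality with constant $O(1/n)$ [MM, Theorem 15], and so do its powers. By Gross's theorem [Gr], $\|e^{\tau\Delta}g\|_{L^p}\le\|g\|_{L^2}$ for $\tau=C_p/n$.

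The Laplacian preserves the polynomials of degree at most $k$. An orthonormal basis $(X_j)$ of the Lie algebra satisfies $\sum_jX_j^*X_j=n\,\mathrm{Id}$. By Cauchy–Schwarz, the eigenvalues of $-\Delta$ on these polynomials are therefore at most $k^2n$. Taking $g=e^{-\tau\Delta}f$ gives $\|f\|_{L^p}\le e^{C_pk^2}\|f\|_{L^2}$. Interpolation between $L^1$ and $L^4$ replaces $L^2$ by $L^1$. ∎

For four replicas, set $J_s(\boldsymbol\sigma)=(2a)^{-2s}I_s(\boldsymbol\sigma)$.

**Lemma 5.3.** *Let $A_i$ be the region where $\boldsymbol\sigma$ does not fix $i$. Then $|J_s(\boldsymbol\sigma)|\le\prod_{i=1}^4Z_s(A_i)^{1/2}$.*

*Proof.* The qudits outside $A_i$ are traced out in copy $i$. What remains is a full contraction of the four tensors $\rho_{s,A_i}$, in which no tensor is contracted with itself. By Cauchy–Schwarz, contracting two tensors along all their common indices is submultiplicative for the Hilbert–Schmidt norm. Apply this three times. ∎

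### 5.2. Estimates over one layer

Let $V=\{e,(12),(34),\alpha\}$, $\beta=(13)(24)$ and $\beta'=(14)(23)$. Let $[\sigma,\tau]$ be the set of $\pi$ such that $\ell(\sigma,\pi)+\ell(\pi,\tau)=\ell(\sigma,\tau)$. Thus $[\alpha,e]=V$.

Put $c(\pi)=w(\alpha,e;\pi)-a^2\mathbf 1_V(\pi)$. We show in Appendix A that
$$w(\sigma,\tau;\pi)=d^{-\ell(\sigma,\tau)}\big(\mathbf 1_{\pi\in[\sigma,\tau]}+O(d^{-2})\big),\tag{5.1}$$
$$c(\pi)=d^{-4}\mathbf 1_{\pi\in\{\beta,\beta'\}}+O(d^{-6}),\qquad c(\pi)=O(d^{-8})\ \text{ for }\pi\in V.\tag{5.2}$$

Let $M=Z_t(x)-PZ_{t-1}(x)$. Let $\boldsymbol\sigma^\pi$ equal $\pi$ on the sites $x,x+1$, equal $\alpha$ to their left, and equal $e$ to their right. Since $(PZ_{t-1}(x))^2=\frac14\sum_{\pi\in V}J_{t-1}(\boldsymbol\sigma^\pi)$, the duality (2.3) gives
$$\mathbb E[M^2\mid\mathcal F_{t-1}]=(2a)^{-2}\sum_\pi c(\pi)\,J_{t-1}(\boldsymbol\sigma^\pi).\tag{5.3}$$

Each region $A_i$ of $\boldsymbol\sigma^\pi$ has a single wall, at $x-1$ or $x+1$. By Lemma 5.3, $|J_{t-1}(\boldsymbol\sigma^\pi)|\le4(PZ_{t-1}(x))^2$. Hence (5.2) and Lemma 5.2 give, for all $t\ge1$,
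$$\mathbb E\big[|\xi_t(x)|^p\mid\mathcal F_{t-1}\big]\le Cd^{-p}.$$

By (3.1), the ratio $PZ_{t-1}(x)/u(x)$ is a convex combination, with $\mathcal F_{t-R}$-measurable coefficients, of products of fewer than $R$ factors $1+\xi$. This proves Proposition 5.1(i). In the same way,
$$\big\|Z_{t-2}(x)/u(x)-r(x)\big\|_p\le C/d.\tag{5.4}$$

### 5.3. Estimates over several layers

Write $u=u(x)$. Call a region or configuration *local at time $s$* if all its walls $y$ satisfy $y\equiv s$ and $|y-x|\le t-s$. The dual evolution preserves locality.

**Lemma 5.4.** *If $t-3\le s\le t$ and $\boldsymbol\sigma$ is local at time $s$, then $\hat{\mathbb E}|J_s(\boldsymbol\sigma)|\le Cu^2$.*

*Proof.* Let $A$ be a local region, and run the two-replica duality from time $s$ back to time $t-R$. In terms of $Z$, one step from a region with $j$ walls has nonnegative weights of total mass $(2a)^{j-1}\le1$. The number of walls is odd and never increases.

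Histories ending with one wall contribute at most $2^Ru$ to $\hat{\mathbb E}Z_s(A)$. The other histories have at least three walls throughout, so their total mass is at most $(2/d)^{2(R-3)}$. Their final region differs in at most $R$ sites from one of the half-lines ending at $x\pm R$. By Lemma 2.1, its value of $Z_{t-R}$ is at most $d^R2^Ru$. Since $R\ge6$, we obtain $\hat{\mathbb E}Z_s(A)\le Cu$.

Given $\mathcal F_{t-R}$, the variable $Z_s(A)$ is a polynomial of bounded degree in the gates. So $\|Z_s(A)\|_2\le Cu$ by Lemma 5.2. We conclude by Lemma 5.3 and Hölder's inequality. ∎

Suppose that $\boldsymbol\sigma$ is local at a time $s\in\{t-2,t-1\}$ and takes a value outside $V$. Then $\sum_y\ell(\sigma_y,\sigma_{y+1})$ is even and larger than $2$, hence at least $4$. One step of (2.3), together with (5.1) and Lemma 5.4, gives
$$|\hat{\mathbb E}J_s(\boldsymbol\sigma)|\le C(2a)^{-2}d^{-4}u^2\le Cd^{-2}u^2.\tag{5.5}$$

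*Proof of Proposition 5.1(ii) and (iii).* Apply $\hat{\mathbb E}$ to (5.3). The terms with $\pi\in V$ are $O(d^{-6}u^2)$, by (5.2) and Lemma 5.4. For the other terms we use (5.2) and (5.5). Since $(2a)^{-2}=\frac14d^2(1+O(d^{-2}))$, we find
$$\hat{\mathbb E}M^2=\frac1{4d^2}\sum_{\pi\in\{\beta,\beta'\}}\hat{\mathbb E}J_{t-1}(\boldsymbol\sigma^\pi)+O(d^{-6}u^2).$$

Apply (2.3) to $\boldsymbol\sigma^\beta$. This produces a permutation $\pi_1$ on the sites $x-1,x$ and a permutation $\pi_2$ on the sites $x+1,x+2$. By (5.1), their weight is
$$\frac1{4d^2}\big(\mathbf 1_{\pi_1\in[\alpha,\beta]}\mathbf 1_{\pi_2\in[\beta,e]}+O(d^{-2})\big).$$
Every element of $V$ is at distance at least $2$ from $\beta$. Therefore $[\alpha,\beta]\cap V=\{\alpha\}$ and $[\beta,e]\cap V=\{e\}$. The pair $(\pi_1,\pi_2)=(\alpha,e)$ gives $Z_{t-2}(x)^2$, and (5.5) applies to every other leading pair. Hence
$$\hat{\mathbb E}J_{t-1}(\boldsymbol\sigma^\beta)=\frac1{4d^2}\Big(\hat{\mathbb E}Z_{t-2}(x)^2+O(d^{-2}u^2)\Big),$$
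and the same holds for $\beta'$. With (5.4), we arrive at
$$\hat{\mathbb E}M^2=\gamma u^2\big(r(x)^2+O(1/d)\big).$$

Lemma 5.2 now gives $\|M\|_p\le Cd^{-2}u$. Since $\xi_t(x)=M/PZ_{t-1}(x)$, statements (ii) and (iii) follow from (i) and Hölder's inequality. ∎

## 6. Large local dimension: proof of Theorem 3.4

### 6.1. Comparison with the log-gamma polymer

Let $0<\gamma'\le2\gamma$, and define $\mu$ by $\gamma'=1/(\mu-2)$. Independently of the circuit, take independent variables
$$1+\zeta_s(x)=\frac{\mu-1}{G_s(x)},\qquad G_s(x)\sim\mathrm{Gamma}(\mu).$$
The $\zeta_s(x)$ are centred with variance $\gamma'$. Moreover $\|\zeta\|_{L^6}\le C\sqrt{\gamma'}$, and the mean of $(1+\zeta)^{-2}$ is bounded.

Fix an even integer $N$ and terminal data $B_N\ge0$ independent of $\zeta$ and of the circuit. Solve backwards
$$B_{s-1}=P[(1+\zeta_s)B_s].$$
Let $\mathbf E$ denote the expectation over $\zeta$ and $B_N$ only. For $\kappa\in[0,1/d]$, set
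$$b_s(x)=B_s(x)e^{-\kappa|x|},\qquad H_s=\mathbf E\log\sum_xZ_s(x)b_s(x).$$
These quantities are finite for the choices made below, by (6.5).

For $s\ge R$, take $u$ and $r$ as in Section 5 with $t=s$, and define
$$\nu^\circ(x)=\frac{u(x)b_s(x)}{\sum_yu(y)b_s(y)},\qquad A=\sum_x\mathbf E\,\nu^\circ(x)^2,\qquad A'=\sum_xr(x)^2\,\mathbf E\,\nu^\circ(x)^2.$$

**Lemma 6.1.** *There are $\mathcal F_s$-measurable variables $D_s$, bounded uniformly in $s$ and $N$, such that $|H_s-H_{s-1}-D_s|\le\kappa$ and, for $s\ge R$,*
$$\mathbb E[D_s\mid\mathcal F_{s-R}]=\tfrac12\big(\gamma'A-\gamma A'+O(\gamma/d)A\big).\tag{6.1}$$

*Proof.* Let $\nu$ be the probability vector proportional to $(PZ_{s-1})b_s$, and let $\Sigma$ be its normalizing constant. By (3.1),
$$\sum_xZ_sb_s=\Sigma\,(1+\langle\nu,\xi_s\rangle).$$
Since $P$ is symmetric, $\sum_xZ_{s-1}b_{s-1}$ equals $\Sigma\,(1+\langle\nu,\zeta_s\rangle)$ up to a factor in $[e^{-\kappa},e^\kappa]$. We therefore set
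$$D_s=\mathbf E\big[\log(1+\langle\nu,\xi_s\rangle)-\log(1+\langle\nu,\zeta_s\rangle)\big].$$
The vector $\nu$ is independent of $\zeta_s$. So $D_s$ is bounded, by Lemma 3.1 and Jensen's inequality.

For $z>-1$ we have
$$\big|\log(1+z)-z+\tfrac12z^2\big|\le|z|^3\max\{1,(1+z)^{-1}\}.$$
Given $\mathcal F_{s-1}$ and $B_s$, each family $\xi_s$, $\zeta_s$ consists of independent centred variables. We bound the remainders with the Marcinkiewicz–Zygmund inequality and $\sum\nu^2\le1$. For $\xi$ we use $1+\langle\nu,\xi_s\rangle\ge\frac12$. For $\zeta$ we use Cauchy–Schwarz and $(1+\langle\nu,\zeta_s\rangle)^{-2}\le\langle\nu,(1+\zeta_s)^{-2}\rangle$. The result is
$$\mathbb E[D_s\mid\mathcal F_{s-1}]=\frac12\,\mathbf E\sum_x\nu(x)^2\,\mathbb E\big[\gamma'-\xi_s(x)^2+O(|\xi_s(x)|^3+\gamma^{3/2})\bigm|\mathcal F_{s-1}\big].$$

With $q=PZ_{s-1}/u$, we have $\nu(x)=\nu^\circ(x)q(x)/\langle\nu^\circ,q\rangle$. Condition on $\mathcal F_{s-R}$ and $B_s$. By Proposition 5.1(i), the ratio $q(x)/\langle\nu^\circ,q\rangle$ is $1+O(1/d)$ in every $L^p$. Parts (ii) and (iii) and Hölder's inequality then give (6.1). ∎

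The variables $D_s-\mathbb E[D_s\mid\mathcal F_{s-R}]$ form $R$ sequences of bounded martingale differences, one for each residue of $s$ modulo $R$. By Azuma's inequality and Borel–Cantelli, their sum is $o(N)$ almost surely. Consequently:
$$\begin{aligned}&\text{if (6.1) is always}\ \ge0,&&\text{then }H_N\ge H_0-\kappa N-o(N);\\&\text{if (6.1) is always}\ \le0,&&\text{then }H_N\le H_0+\kappa N+o(N).\end{aligned}\tag{6.2}$$

### 6.2. Stationary terminal data

We recall the Burke property of [S]. Let $\psi$ be the digamma function. Given $\lambda$, choose $\mu_1+\mu_2=\mu$ with $\psi(\mu_1)-\psi(\mu_2)=2\lambda$.

Let $\hat B_{N+1}(1)=e^\lambda$, and let the ratios $\hat B_{N+1}(x+1)/\hat B_{N+1}(x-1)$ be independent copies of $g_1/g_2$, where $g_i\sim\mathrm{Gamma}(\mu_i)$ are independent. Put
$$B_N=P\hat B_{N+1},\qquad\hat B_s=(1+\zeta_s)B_s,$$
so that $B_s=P\hat B_{s+1}$ for all $s$.

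Suppose the ratios of $\hat B_{s+1}$ have the stated law. Write the ratio at $x$ as $\theta_x/(1-\theta_x)$, where $\theta_x\sim\mathrm{Beta}(\mu_1,\mu_2)$. Then
$$\frac{\hat B_s(x)}{\hat B_{s+1}(x+1)}=\frac{\mu-1}{2G_s(x)\theta_x},\qquad\frac{\hat B_s(x)}{\hat B_{s+1}(x-1)}=\frac{\mu-1}{2G_s(x)(1-\theta_x)}.$$
The variables $G_s(x)\theta_x$ and $G_s(x)(1-\theta_x)$ are independent, with laws $\mathrm{Gamma}(\mu_1)$ and $\mathrm{Gamma}(\mu_2)$. Hence the ratios of $\hat B_s$ have the same joint law. Taking logarithms also gives
$$\mathbf E\log\hat B_s(x)=\lambda x+(N+1-s)F,\qquad F=\log\frac{\mu-1}2-\frac{\psi(\mu_1)+\psi(\mu_2)}2.\tag{6.3}$$

Since $e^{\psi(z)}=z-\frac12+\frac1{24z}+O(z^{-2})$ and $\mu_1\mu_2\sim\mu^2/(4\cosh^2\lambda)$,
$$F-\log\cosh\lambda=\log\frac{\mu-1}{e^{\psi(\mu_1)}+e^{\psi(\mu_2)}}=-(1+o(1))\frac{\gamma'^2\cosh^2\lambda}6.\tag{6.4}$$

Finally, let $\mathcal V$ be a centred two-sided random walk with finite variance. For $\kappa'>0$ and $n\ge0$,
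$$\mathbf E\log\sum_xe^{\mathcal V(x)-\kappa'(|x|-n)_+}\le C\sqrt{n+1},\tag{6.5}$$
where $C$ depends on $\kappa'$ and on the walk. This follows from Doob's inequality on $[-n,n]$ and the integrability of the maximum of a walk with negative drift and finite variance. We apply it to $\log\hat B_s(x)-\lambda x$, recentred at a site next to the origin.

**Lemma 6.2.** *Let $R$ be even. For stationary terminal data, as $d\to\infty$ and uniformly in the state, in $s$, in $N$ and in $\kappa\le1/d$,*
$$1-o(1)\le\frac{A'}A\cosh^4\lambda\le(R+1)^{2/R}+o(1).$$

*Proof.* Condition on the circuit. Let $\Xi=\sum_yu(y)b_s(y)$ and $\omega(x)=\mathbf E[b_s(x)^2/\Xi^2]$. We first claim that
$$\omega(x+2)=(1+o(1))\,e^{4\lambda}\,\omega(x).\tag{6.6}$$

The ratio $b_s/\Xi$ depends only on the increments of $\log\hat B_{s+1}$, so we may normalize $\hat B_{s+1}(x+1)=1$. Replace the two increments between $x-1$ and $x+3$ by their mean $2\lambda$, and mark the resulting objects by $\flat$. Let $\Lambda$ be the sum of the absolute values of the two changes.

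Then $\Lambda$ is independent of $b_s^\flat/\Xi^\flat$, and $b_s/\Xi$ differs from $b_s^\flat/\Xi^\flat$ by a factor in $[e^{-2\Lambda},e^{2\Lambda}]$ at every site. Moreover $B_s^\flat(x+2)=e^{2\lambda}B_s^\flat(x)$. Since $\mathbf Ee^{\pm4\Lambda}\to1$ as $\mu\to\infty$, the claim follows.

Set $g=Z_{s-R}\sqrt\omega\ge0$. It is square summable because $Z_{s-R}\le2^Ru$. By (6.6), for even $n\le R$ we have pointwise
$$\sqrt\omega\,P^nZ_{s-R}=(1+o(1))(\cosh\lambda)^nQ^ng,$$
with $Q$ as in (4.1). Writing $a_n=\|Q^ng\|_{\ell^2}^2$, we obtain
$$\frac{A'}A\cosh^4\lambda=(1+o(1))\frac{a_{R-2}}{a_R}.$$

By Plancherel's identity, the sequence $(a_n)$ is nonincreasing and log-convex. Since $g\ge0$ and $Q^R$ is a probability kernel supported on $R+1$ points, $a_R\ge a_0/(R+1)$. Therefore
$$1\le\frac{a_{R-2}}{a_R}\le\Big(\frac{a_0}{a_R}\Big)^{2/R}\le(R+1)^{2/R}.\qquad∎$$

### 6.3. Conclusion

Fix $\eta\in(0,1)$. Choose an even $R\ge6$ such that both $(R+1)^{2/R}$ and $(R/(R-1))^2$ are at most $1+\eta/2$. We use the two variances
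$$\gamma'_\pm=(1\pm\eta)\,\gamma\cosh^{-4}\lambda.$$
By Lemma 6.2, for stationary terminal data and large $d$, the right side of (6.1) is nonnegative for $\gamma'_+$ and nonpositive for $\gamma'_-$. By (6.4), the corresponding values of $F$ are
$$F_\pm=\log\cosh\lambda-\frac{(1\pm\eta)^2(1+o(1))}{384\,d^8\cosh^6\lambda}.\tag{6.7}$$

*Proof of (ii).* Take the operator state, stationary terminal data and $\kappa=0$. Assume that $\log d\ge|\lambda|+1$, and let $m_N=\max_xe^{\lambda x}Z_N(x)$. By (2.1),
$$e^{\lambda x}Z_N(x)\le m_Ne^{-(|x|-N)_+}.$$
Then (6.5) gives $H_N\le\log m_N+O(\sqrt N)$. Keeping only a maximizing term and using (6.3) gives $H_N\ge\log m_N$. The same argument at time $0$ gives $H_0=NF+O(1)$. By (6.2), almost surely,
$$F_+\le\liminf_N\frac{\log m_N}N\le\limsup_N\frac{\log m_N}N\le F_-.$$
Since $\min_x(S_N(x)-\lambda x)=v_PN-\log m_N+O(1)$ and $\eta$ is arbitrary, (6.7) proves (ii).

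*Proof of (i), lower bound on the entropy.* Take any initial state, $\lambda=0$, $\gamma'=\gamma'_-$, stationary terminal data and $\kappa\in(0,1/d]$. Since $Z_0\le1$, (6.3) and (6.5) give $H_0\le NF_-+C_\kappa$. Also $H_N\ge\log Z_N(0)$. Applying (6.2) and then letting $\kappa\to0$ along a sequence, we obtain
$$\limsup_N\frac1N\log Z_N(0)\le F_-.$$

*Proof of (i), upper bound on the entropy.* Take $\lambda=0$, $\gamma'=\gamma'_+$, $\kappa=0$ and $B_N=\mathbf 1_{\{0\}}$. Lemma 6.2 does not apply to this terminal condition, but a pointwise bound is enough. The simple random walk kernel satisfies, on the support of $p_n$,
$$\frac{p_{n+2}(y)}{p_n(y)}=\frac{(n+2)(n+1)}{(n+2)^2-y^2}\ge\frac{n+1}{n+2}.$$
Hence $r(x)\le R/(R-1)$, so $A'\le(1+\eta/2)A$, and (6.1) is nonnegative for large $d$.

Here $H_N=\log Z_N(0)$ and $H_0\ge\log Z_0(0)+\mathbf E\log B_0(0)$. The variable $B_0(0)$ is $((\mu-1)/2)^N$ times the diagonal point-to-point partition function with $N$ steps and weights $1/G$. By [S, Theorem 2.4] and the moment bound that follows it, the logarithm of this partition function, divided by $N$, converges to $-\psi(\mu/2)$ in $L^1$. Thus $N^{-1}\mathbf E\log B_0(0)\to F_+$, and (6.2) gives
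$$\liminf_N\frac1N\log Z_N(0)\ge F_+.$$
Together with (6.7) and $S_N(0)=v_PN-\log Z_N(0)$, this completes the proof of Theorem 3.4. ∎

## Appendix A. The four-replica weights

We prove (5.1) and (5.2). The matrix $\mathsf G(\rho,\pi)=d^{-2\ell(\rho,\pi)}$ in (2.2) equals $\mathrm{Id}+O(d^{-2})$, and so does its inverse. The number $\ell(\rho,\sigma)+\ell(\rho,\tau)-\ell(\sigma,\tau)$ is a nonnegative even integer that vanishes exactly on $[\sigma,\tau]$. This proves (5.1).

Next, $\mathsf Gc=f$, where
$$f(\rho)=d^{-\ell(\rho,\alpha)-\ell(\rho,e)}-a^2\sum_{\pi\in V}d^{-2\ell(\rho,\pi)}.$$
We distinguish three cases according to the coset $\rho^{-1}V$, and measure lengths in transpositions.

1. The coset is $V$. Then $f(\rho)=d^{-2}-a^2(1+d^{-2})^2=0$.
2. The coset is $\tau V$ with $\tau\in\{(13),(14),(23),(24)\}$. Its elements have lengths $1,2,2,3$, and the lengths of $\rho^{-1}$ and $\rho^{-1}\alpha$ add up to $4$. Both terms equal $d^{-4}+O(d^{-6})$, so $f(\rho)=O(d^{-6})$.
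3. The coset is $\beta V$, which consists of $\beta$, $\beta'$ and two 4-cycles. The second term is $O(d^{-6})$. The first is $d^{-4}$ for $\rho\in\{\beta,\beta'\}$ and $d^{-6}$ otherwise.

These cases cover $4+16+4=24$ permutations. Hence $c=\mathsf G^{-1}f=d^{-4}\mathbf 1_{\{\beta,\beta'\}}+O(d^{-6})$.

For $\pi\in V$, the identity $f(\pi)=0$ reads
$$c(\pi)=-\sum_{\rho\ne\pi}d^{-2\ell(\pi,\rho)}c(\rho).$$
Every term is $O(d^{-8})$, because $\beta$ and $\beta'$ are at distance at least $2$ from $V$. This proves (5.2). ∎
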